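\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
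\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\CFAD}{\widehat{\mathit{CFAD}}}
\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\FDD}{\widehat{F}^{\mathit{DD}}}
\newcommand{\FDA}{\widehat{F}^{\mathit{DA}}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}

\title[Higher compositions and cobordisms with corners]{Higher composition maps and cobordisms with corners in Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given bordered 3-manifolds with a common boundary, we prove that the directed dg-category of their type-$D$ structures is quasi-isomorphic to an $A_\infty$-category defined by counting holomorphic polygons in a closed Heegaard multi-diagram. The case of triangles is Cohen's theorem that composition is a pair-of-pants map. We then assign invariant maps of bordered modules and bimodules to 4-dimensional cobordisms with corners, and show that these make bordered Floer homology into a 2-functor extending the cobordism maps on hat Heegaard Floer homology.
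\end{abstract}

\maketitle

\section{Introduction}

The hat version of Heegaard Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS04,OS06}, assigns an $\F_2$-vector space $\HF(Y)$ to a based closed 3-manifold and a linear map $\hF_W$ to a cobordism equipped with a path between the basepoints. Lipshitz--Ozsv\'ath--Thurston \cite{LOT18,LOT15} extended the 3-dimensional part of this theory downward. A parametrized surface $F$ has a dg-algebra, a 3-manifold bounded by $F$ has a type-$D$ structure $\CFD(Y)$ over $\A=\A(-F)$, and a 3-manifold with two boundary components has a bimodule $\CFDA(Y)$. For manifolds $Y_i$ with boundary $F$, write
\[
Y_{ij}=-Y_i\cup_F Y_j,\qquad \Mor^{\A}(Y_i,Y_j)=\Mor^{\A}(\CFD(Y_i),\CFD(Y_j)).
\]
By \cite{LOT11}, the complex $\Mor^\A(Y_i,Y_j)$ computes $\HF(Y_{ij})$. Cohen \cite[Theorem 1.1]{Cohen} showed that composition of morphisms then corresponds, up to homotopy, to the map of the pair of pants cobordism $Y_{12}\sqcup Y_{23}\to Y_{13}$,
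\begin{align}\label{eq:pants}
W(Y_1,Y_2,Y_3)=(F\times\triangle)\cup(Y_1\times e_1)\cup(Y_2\times e_2)\cup(Y_3\times e_3),
\end{align}
where $e_1,e_2,e_3$ are the sides of a triangle $\triangle$.

That theorem concerns the homotopy category of type-$D$ structures, and one family of cobordisms. We extend it to the whole dg-category, and to all cobordisms with corners.

\subsection{Results}
In Section \ref{sec:amalgam} we combine bordered Heegaard diagrams for $Y_1,\dots,Y_n$ into one multi-diagram, their \emph{amalgam}. Each pair of its sets of $\beta$-circles is a diagram for some $Y_{ij}$, summed with standard diagrams for $S^2\times S^1$. Counting holomorphic $(d+1)$-gons, with prescribed generators in these extra summands, gives maps
\[
\mu_d:\CF(Y_{i_0i_1})\otimes\cdots\otimes\CF(Y_{i_{d-1}i_d})\to\CF(Y_{i_0i_d}),\qquad i_0<\dots<i_d.
\]

\begin{theorem}\label{thm:A}
Let $Y_1,\dots,Y_n$ be bordered 3-manifolds with boundary $F$, not necessarily distinct, each with an admissible bordered Heegaard diagram.
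\begin{enumerate}
\item The maps $\mu_d$ satisfy the $A_\infty$ relations, $\mu_1$ is the Floer differential, and $\mu_2$ is homotopic to the pair of pants map.
\item There are maps $\Phi_d:\CF(Y_{i_0i_1})\otimes\cdots\otimes\CF(Y_{i_{d-1}i_d})\to\Mor^\A(Y_{i_0},Y_{i_d})$, for $d\geq1$, such that every $\Phi_1$ is a homotopy equivalence and
\begin{multline}\label{eq:functor}
\partial\Phi_d(x_1,\dots,x_d)+\sum_{r=1}^{d-1}\Phi_{d-r}(x_{r+1},\dots,x_d)\circ\Phi_r(x_1,\dots,x_r)\\
=\sum_{1\le r\le s\le d}\Phi_{d-s+r}(x_1,\dots,\mu_{s-r+1}(x_r,\dots,x_s),\dots,x_d).
\end{multline}
\end{enumerate}
\end{theorem}

Thus $\Phi$ is an $A_\infty$ quasi-isomorphism. The case $d=2$ of \eqref{eq:functor} is Cohen's theorem, which we do not use in the proof.

Put $I=[0,1]$. A \emph{cobordism with corners} $W:Y_1\to Y_2$ is a connected 4-manifold with $\partial W=-Y_1\cup(F\times I)\cup Y_2$. Smoothing the corners gives a 4-manifold bounded by $Y_{12}$, and hence a relative invariant $c(W)\in\HF(Y_{12})$.

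\begin{theorem}\label{thm:B}
For each cobordism with corners $W:Y_1\to Y_2$ there is a unique homotopy class of homomorphisms $\hF_W:\CFD(Y_1)\to\CFD(Y_2)$ with the following property. For every $Y_0$ with boundary $-F$, the pairing theorem identifies $\id_{\CFA(Y_0)}\boxtimes\hF_W$ with the Ozsv\'ath--Szab\'o map of $(Y_0\times I)\cup W$.

This class equals $\Phi_1(c(W))$ and depends only on the diffeomorphism type of $W$ rel boundary. Moreover $\hF_{Y\times I}\simeq\id$ and $\hF_{W'\circ W}\simeq\hF_{W'}\circ\hF_W$.
\end{theorem}

Let $\mathbf{Cob}$ be the bicategory of pointed matched circles, arced cobordisms, and diffeomorphism classes of arced cobordisms with corners (see Section \ref{sec:arced}). Let $\mathbf{Alg}$ be the bicategory of dg-algebras, type-$\mathit{DA}$ bimodules under the box tensor product, and homotopy classes of bimodule homomorphisms.

\begin{theorem}\label{thm:C}
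The assignments $\Z\mapsto\A(\Z)$ and $Y\mapsto\CFDA(Y)$ extend to a weak 2-functor $\mathbf{Cob}\to\mathbf{Alg}$. It restricts to the maps of Theorem \ref{thm:B} on bordered manifolds and to the Ozsv\'ath--Szab\'o maps on closed manifolds.
\end{theorem}

A theory of this kind is anticipated in \cite[Remark 5]{LOTtour}. Brown \cite{Brown} constructed such a 2-functor for Lefschetz fibrations between mapping cylinders. Guth--Kang \cite{GK} proved naturality of the bordered modules, which amounts to the case of product cobordisms in Theorem \ref{thm:B}. Maps for other cobordisms can be written down from a handle decomposition, but Cohen--Guth \cite[Section 1]{CG} point out that their invariance had not been proved.

On the $A_\infty$ side, Auroux's description of the Fukaya category of a symmetric product \cite{Auroux} covers the case of Theorem \ref{thm:A} in which all the $Y_i$ are handlebodies. For torus boundary, Cohen--Guth \cite{CG} compare compositions of bordered morphisms with polygon counts between immersed curves. Those polygons lie in the boundary torus, whereas ours lie in Heegaard diagrams for the closed manifolds $Y_{ij}$.

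From \cite{Cohen} we take the strategy of adding parallel circles, correcting for them with 1- and 3-handles, and applying Zemke's formula for triangle maps. From \cite{GK} we take the principle of testing a bordered map by closing it up. The new ingredient is the multi-diagram, which is modeled on amalgamation of Heegaard splittings \cite{Schultens}. It has only one set of $\alpha$-curves, so the polygon maps of \cite{LOT16} apply to it directly.

Section \ref{sec:apps} gives three applications: invariance and computability of the polygon counts, a composition theorem for bimodules, and a splitting theorem for ribbon homology cobordisms. All results concern the ungraded hat theory over $\F=\F_2$ and connected surfaces. We do not treat the minus or bordered sutured theories, and in Theorem \ref{thm:C} the 2-morphisms are defined only up to homotopy.

\section{Background}

Manifolds are compact and oriented. A Heegaard diagram for $Y$ includes an identification of the manifold it determines with $Y$. All diagrams are admissible, meaning that every nonzero periodic domain has coefficients of both signs. Complexes for different almost complex structures are identified by continuation maps. Since we work over a field, two chain maps are homotopic exactly when they agree on homology.

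\subsection{Cobordism maps}
Formula \eqref{eq:pants} makes sense for any three 3-manifolds bounded by a surface with a basepoint $z$. We always equip it with the graph $z\times\Gamma$, where $\Gamma\subset\triangle$ is a tripod ending at the vertices. We use the following results of Zemke, which build on \cite{OS06,JTZ}.

\begin{theorem}[{\cite{ZemkeHat}, \cite[Theorem 9.1 and Proposition 8.1]{ZemkeDual}}]\label{thm:Zemke}
A cobordism between based closed 3-manifolds, with an embedded graph ending at the basepoints, induces a map on $\HF$ that depends only on its diffeomorphism type. These maps respect products, composition and disjoint union, and have the following properties.
\begin{enumerate}
\item If the graph is a path, the map is that of Ozsv\'ath--Szab\'o. In particular, 1-handles act by $x\mapsto x\otimes\Theta^{\mathrm{top}}$ and 3-handles act by taking the coefficient of $\Theta^{\mathrm{bot}}$.
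\item If a Heegaard triple has handlebodies $U^1,U^2,U^3$, its triangle map is the map of $W(U^1,U^2,U^3)$.
\item The connected sum cobordism $Y\sqcup S^3\to Y$, with its trivalent graph, induces the identification $\HF(Y)\otimes\F=\HF(Y)$.
\end{enumerate}
\end{theorem}

For a cobordism with corners $W:Y_1\to Y_2$, remove a small ball near the basepoint $z\times\{\frac12\}$ and join it to that point by a short path. The class $c(W)\in\HF(Y_{12})$ is the image of the generator of $\HF(S^3)$ under the resulting map.

\subsection{Bordered invariants}
We follow the conventions of \cite{LOT18}. Write $F=F(\Z)=F^\circ\cup D$, where $D$ is the preferred disk. The cores of the 1-handles of $F$ form a system of arcs $\ba^a\subset F^\circ$ whose complement is a disk. From \cite{LOT11} we need only the following consequence of its Theorem 1:
\begin{align}\label{eq:dim}
\dim H_*\Mor^\A(Y_1,Y_2)=\dim\HF(Y_{12}).
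\end{align}

\begin{theorem}[{\cite[Sections 3 and 4]{LOT16}}]\label{thm:polygons}
In an admissible bordered multi-diagram $(\Sigma,\ba,\bb^1,\dots,\bb^n,z)$, counts of rigid holomorphic polygons define maps $m_d$ and $f_d$ from $\CF(\bb^{i_0},\bb^{i_1})\otimes\cdots\otimes\CF(\bb^{i_{d-1}},\bb^{i_d})$ to
\[
\CF(\bb^{i_0},\bb^{i_d})\quad\text{and}\quad\Mor^\A(\CFD(\ba,\bb^{i_0}),\CFD(\ba,\bb^{i_d})),
\]
respectively. The $m_d$ satisfy the $A_\infty$ relations, and \eqref{eq:functor} holds with $(m,f)$ in place of $(\mu,\Phi)$.
\end{theorem}

In what follows, $\X$ denotes an arced diagram and $\K$ denotes a diagram with one boundary component. We regard $\K$ as a special case of $\X$. In that case $\CFDA(\K)$ means $\CFA(\K)$ and $\CFD(\K\cup\HD)$ means $\CF(\K\cup\HD)$.

To glue $\X$ to a bordered triple $(\Sigma,\ba,\bb^1,\bb^2,z)$, we extend $\bb^1$ and $\bb^2$ by two small Hamiltonian translates of the $\beta$-circles of $\X$. The result is again admissible. Both translates are identified with $\X$ by a small isotopy preserving the $\alpha$-curves, and $\Theta_\X$ denotes the top generator between them.

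\begin{theorem}[{\cite[Section 5]{LOT16}; see also \cite[Section 5]{HL}}]\label{thm:pairing}
Let $\HD^i=(\Sigma,\ba,\bb^i,z)$ and let $x\in\CF(\bb^1,\bb^2)$ be a cycle. The homotopy equivalences $P$ of the pairing theorem fit into a homotopy commutative square
\[
\begin{tikzcd}[column sep=2cm]
\CFDA(\X)\boxtimes\CFD(\HD^1)\arrow[r,"\id\boxtimes f_1(x)"]\arrow[d,"P"']&\CFDA(\X)\boxtimes\CFD(\HD^2)\arrow[d,"P"]\\
\CFD(\X\cup\HD^1)\arrow[r,"f_1(\Theta_\X\otimes x)"]&\CFD(\X\cup\HD^2).
\end{tikzcd}
\]
\end{theorem}

We also use the construction of $P$ by time dilation \cite[Chapter 9]{LOT18}. It is a composite of identifications of generators and continuation maps, and its homotopy class is independent of auxiliary choices by the usual continuation argument. The continuation maps count regular curves of index zero. These are either curves in $\X\cup\HD$, or pairs of curves in $\X$ and $\HD$ whose Reeb chords along the common boundary are matched. Trivial strips contribute the identity.

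\subsection{Arced cobordisms}\label{sec:arced}
An \emph{arced cobordism} $Y:\Z_0\to\Z_1$ is a connected 3-manifold with boundary $-F(\Z_0)\sqcup F(\Z_1)$, together with a framed tube $D^2\times I$ joining the preferred disks \cite{LOT15}. An \emph{arced cobordism with corners} $W:Y\to Y'$ is a connected 4-manifold with boundary $-Y\cup(\partial Y\times I)\cup Y'$, together with an embedded $D^2\times I\times I$. This embedding restricts to the tubes of $Y$ and $Y'$, and to the preferred disks times $I$ on the sides. Deleting the tubes gives bordered manifolds $Y_\dr$ and $Y'_\dr$ and a cobordism with corners $W_\dr$ between them. The empty matched circle has $F(\varnothing)=S^2$, and capping off such spheres recovers bordered and closed manifolds.

Cutting an arced diagram $\HD$ along its arc gives a diagram $\HD_\dr$ for $Y_\dr$. One side of the cut carries the basepoint $z$, and we mark the other side $w$. Killing the strands that cross $w$ defines a map $p$ from the algebra of the connected sum of two matched circles to the tensor product of their algebras. By definition \cite[Section 6]{LOT15},
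\[
\CFDD(\HD)=p_*\CFD(\HD_\dr).
\]
No matched pair of points is separated by $z$ and $w$, so periodic domains in $\HD_\dr$ have multiplicity zero at $w$. Hence $\HD_\dr$ is admissible whenever $\HD$ is.

Call $\HD$ \emph{nice} if it is admissible and every region not containing the arc is a bigon or a rectangle.

\begin{theorem}[{\cite[Chapter 8]{LOT18}, \cite[Theorem 4 and Section 7.1]{LOT15}}]\label{thm:nice}
Every arced cobordism has a nice diagram. The operations on its bimodules count embedded bigons and rectangles, and those with more than one algebra input vanish. A union of nice diagrams is nice, and the identification of generators is an isomorphism from the box tensor product of the bimodules to the bimodule of the union.

If $\I$ is a diagram for the identity cobordism, then $\CFDA(\I)$ is homotopy equivalent to the identity bimodule, and $\CFDD(\I)$ is invertible up to homotopy.
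\end{theorem}

\section{An amalgamated multi-diagram}\label{sec:amalgam}

\begin{definition}
A \emph{splitting} of a bordered manifold $Y_i$ is a decomposition $Y_i=U_i\cup_{T_i}V_i$ into two handlebodies such that $V_i\cap F$ is a disk $D_i$ missing $z$. Thus $\partial V_i=T_i\cup D_i$ and
\[
\partial U_i=(F\smallsetminus D_i)\cup T_i=F\#T_i.
\]
The data include complete systems of attaching circles $\bm a_i\subset T_i$ for $V_i$ and $\bm b_i\subset F\#T_i$ for $U_i$, both missing $z$.

Splittings of $Y_1,\dots,Y_n$ are \emph{separated} if the $D_i$ are disjoint and there are arcs $c_i$ from $z$ to $\partial D_i$ such that $D_i\cup c_i$ misses $D_j$ and $\bm b_j$ whenever $j\neq i$.
\end{definition}

\begin{construction}\label{con:amalgam}
Given separated splittings, let $\widehat\Sigma=F\#T_1\#\cdots\#T_n$. Surround each circle of each $\bm a_l$ by a thin annulus. Inside these annuli choose translates $\bm a_l^{(i)}$ of $\bm a_l$, so that any two of the parallel circles in an annulus meet in two points. Put
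\[
\bb^i=\bm b_i\cup\bigcup_{l\ne i}\bm a_l^{(i)}.
\]
The \emph{closed amalgam} is $(\widehat\Sigma,\bb^1,\dots,\bb^n,z)$. The handlebody $U^i$ of $\bb^i$ is the boundary sum of $U_i$ with all the $V_l$ for $l\neq i$.
\end{construction}

If $\bb^l$ is omitted, then the complement of the annuli in $T_l$ is connected and is joined to $z$ by $c_l$. It therefore lies in the basepoint region. We may then \emph{delete} $T_l$, that is, replace it by $D_l$.

Let $\HD_{ij}$ be obtained from $(\widehat\Sigma,\bb^i,\bb^j,z)$ by deleting every $T_l$ with $l\neq i,j$. This is a diagram for $Y_{ij}$, because $Y_{ij}$ is the union of the two handlebodies $U_i\cup_{D_j}V_j$ and $U_j\cup_{D_i}V_i$. We take $\CF(\HD_{ij})$ as our model for $\CF(Y_{ij})$.

Bordered diagrams give rise to splittings in two ways. First, let $\HD_i=(\Sigma_i,\ba^a\cup\ba_i^c,\bb_i,z)$ be a diagram for $Y_i$. Cutting $\Sigma_i$ along $\ba^a$ leaves a connected surface with one boundary circle. Let $T_i$ be the complement of a collar in this surface, so thin that $T_i$ contains $\ba_i^c$ and its interior meets every region of $\HD_i$. Then $\Sigma_i=F^\circ\#T_i$, and we get a splitting of $Y_i$ with $\bm a_i=\ba_i^c$ and $\bm b_i=\bb_i$.

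These splittings can be separated. Fix disjoint disks $D_i\subset F^\circ\smallsetminus\ba^a$ and arcs $c_i$ missing $\ba^a$. For each $i$, an isotopy fixing $\ba^a$, $\partial F^\circ$ and $D_i$ shrinks all the other sets $D_j\cup c_j$ into a neighborhood of $z$ that misses $\bb_i$. Use it to adjust the identification $\Sigma_i=F^\circ\#T_i$.

\begin{definition}
The \emph{bordered amalgam} of $\HD_1,\dots,\HD_n$ is $(\Sigma,\ba,\bb^1,\dots,\bb^n,z)$, where
\[
\Sigma=F^\circ\#T_1\#\cdots\#T_n,\qquad\ba=\ba^a\cup\bm a_1\cup\dots\cup\bm a_n,
\]
and the $\bb^i$ are as in Construction \ref{con:amalgam}.
\end{definition}

Deleting the $T_l$ with $l\neq i$ from $(\Sigma,\ba,\bb^i,z)$ returns $\HD_i$.

Second, let $\K=(\Sigma_\K,\ba_\K,\bb_\K,z)$ have boundary $-\Z$, and let $Y_0=-Y(\K)$. After pushing $z$ slightly off $D$, the decomposition of $Y(\K)$ into its $\alpha$- and $\beta$-handlebodies is a splitting of $Y_0$ with
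\[
D_0=D,\qquad T_0=\Sigma_\K,\qquad\bm a_0=\bb_\K,\qquad\bm b_0=\ba_\K\cup\ba^a.
\]
It is separated from the splittings above. Comparing the curves gives the observation on which our arguments rest.

\begin{lemma}\label{lem:closing}
Gluing $\K$ to the bordered amalgam of $\HD_1,\dots,\HD_n$ produces the closed amalgam of the splittings of $Y_0,Y_1,\dots,Y_n$. Moreover $\HD_{0i}=\K\cup\HD_i$, as diagrams for $Y_{0i}$. \qed
\end{lemma}

\begin{lemma}
The translates can be chosen so that the bordered amalgam is admissible.
\end{lemma}

\begin{proof}
Since $\HD_i$ is admissible, its regions can be given positive areas so that its periodic domains have signed area zero \cite[Section 4.4]{LOT18}. The regions of $\HD_i$ other than the basepoint region are subsets of $\Sigma$ that meet the interior of $T_i$ and miss every other $T_j$. Scale all the prescribed areas up by a large constant. Starting from any area form and adding area inside the $T_i$, we obtain a form $\omega$ on $\Sigma$ that realizes them for all $i$ at once.

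The first homology of the graph $G=\ba\cup(\partial\Sigma\smallsetminus z)$ injects into $H_1(\Sigma)$. So $\omega$ has a primitive $\lambda$ whose periods on $G$ vanish. We remain free to add to $\lambda$ closed forms supported in $T_i$ and Poincar\'e dual to the circles of $\bm a_i$. Among the systems $\bb_j$, this affects only the periods of $\bb_i$.

Suppose a combination of circles of $\bb_i$ has intersection number zero with every circle of $\bm a_i$. Then it is homologous in $\Sigma_i$ to a cycle in $G$, so it is the $\beta$-boundary of a periodic domain of $\HD_i$, and its period vanishes by Stokes' theorem. By linear algebra we can therefore make $\lambda$ exact on every circle of every $\bb_i$.

Now choose Hamiltonian translates $\bm a_l^{(i)}$, and put the diagram in general position by small Hamiltonian isotopies. Every periodic domain of the multi-diagram then has signed area zero.
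\end{proof}

From now on we fix an admissible amalgam.

\section{Composition and polygon counts}

Give $\ba$ the index $0$ and $\bb^i$ the index $i$. Let $\widetilde C_{ij}=\CF(\bb^i,\bb^j)$ for $0<i<j$, and let $\widetilde C_{0j}=\CFD(\ba,\bb^j)$. The maps $m_d$ and $f_d$, together with the differentials, are then all polygon counts associated to increasing sequences of indices.

Call an annulus $A\subset T_l$ \emph{free} for a sequence if $l$ does not occur in it. A generator $x$ of $\widetilde C_{ij}$ has one coordinate in each annulus $A$ that is free for $(i,j)$. Set $|x|_A=0$ if this coordinate is the top intersection point, and $|x|_A=1$ if it is the bottom one. We identify the span of these two points with $\Lambda=\F[\theta]/(\theta^2)$, the top point being $1$.

Choose the almost complex structures to be split over small neighborhoods of the circles $\partial T_l$ and $\partial A$. No component of a holomorphic curve is contained in the preimage of these neighborhoods, so transversality can be achieved by perturbing elsewhere.

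\begin{lemma}\label{lem:annuli}
Let $i_0<\dots<i_d$ be a sequence in which $l\geq1$ does not occur, and let $h$ be the genus of $T_l$.
\begin{enumerate}
\item For $d=1$, $\widetilde C_{i_0i_1}$ is the tensor product of the corresponding object for the diagram with $T_l$ deleted and $\Lambda^{\otimes h}$, with zero differential on the second factor.
\item For $d=2$, the triangle count is the tensor product of the count with $T_l$ deleted and the multiplication of $\Lambda^{\otimes h}$.
\item For $d\geq2$, if a rigid polygon has inputs $x_1,\dots,x_d$ and output $y$, then $|y|_A\leq\sum_r|x_r|_A$ for every annulus $A\subset T_l$.
\item Under the decomposition in \textup{(1)}, the pairing equivalence for $\X$ and $(\Sigma,\ba,\bb^{i_1},z)$ is $P\otimes\id_{\Lambda^{\otimes h}}$.
\end{enumerate}
The same statements hold for closed amalgams, and after an arced diagram has been glued to $\Sigma$.
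\end{lemma}

\begin{proof}
The circles $\partial T_l$ and $\partial A$ lie in the basepoint region. By positivity of intersections, the curves being counted miss the fibers over these circles. So such a curve is a disjoint union of a curve outside $T_l$ and a curve $u_A$ over each annulus $A\subset T_l$.

Each $u_A$ has degree one over the polygon. The parallel circles are graphs of exact forms in $A\subset T^*S^1$, graded so that the top and bottom points have cohomological degrees $0$ and $1$. Hence, for a fixed conformal structure on the polygon,
\begin{align}\label{eq:index}
\ind(u_A)=|y|_A-\sum_r|x_r|_A.
\end{align}

When $d\le2$ the polygon has no moduli, so the moduli space is the product of those of the pieces. For $d=1$, only one piece of a rigid curve is nontrivial, and the two bigons in each annulus cancel. For $d=2$, every piece is rigid, and the triangle count among three parallel circles is the multiplication of $\Lambda$ \cite[Section 9]{OS04}. This proves (1) and (2).

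For (3), write the curve as $u'\sqcup u_A$. Its linearized operator, including the $d-2$ variations $\tau$ of the conformal structure, has the form
\[
(\xi',\xi_A,\tau)\mapsto(L'\xi'+R'\tau,\ L_A\xi_A+R_A\tau).
\]
This operator is surjective of index zero. Its first component is therefore surjective, which gives $\ind(u')+d-2\geq0$. Since $\ind(u')+\ind(u_A)+d-2=0$, we get $\ind(u_A)\leq0$, and \eqref{eq:index} gives the claim.

For (4), the curves counted by $P$ split in the same way, and $u_A$ has no Reeb chords. Regularity again gives $\ind(u_A)\leq0$. The domain of $u_A$ is a nonnegative combination of the two bigons, each of index one. So $u_A$ is a trivial strip.
\end{proof}

For $i<j$ and an annulus $A\subset T_l$ that is free for $(i,j)$, put
\[
t_{ij}(A)=\begin{cases}1&\text{if }i<l<j,\\0&\text{otherwise.}\end{cases}
\]
Let $\theta_{ij}$ be the tuple of intersection points in the free annuli with $|\theta_{ij}|_A=t_{ij}(A)$. Write $C_{ij}=\CF(\HD_{ij})$ for $i>0$, and $C_{0j}=\CFD(\HD_j)$. By Lemma \ref{lem:annuli}(1) there are homomorphisms
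\[
\iota:C_{ij}\to\widetilde C_{ij},\qquad\pi:\widetilde C_{ij}\to C_{ij},
\]
where $\iota(x)=x\otimes\theta_{ij}$ and $\pi$ takes the coefficient of $\theta_{ij}$.

\begin{definition}
The maps in Theorem \ref{thm:A} are
\begin{align*}
\mu_d(x_1,\dots,x_d)&=\pi\, m_d(\iota x_1,\dots,\iota x_d),\\
\Phi_d(x_1,\dots,x_d)&=\pi\circ f_d(\iota x_1,\dots,\iota x_d)\circ\iota.
\end{align*}
\end{definition}

\begin{proposition}\label{prop:relations}
The $\mu_d$ satisfy the $A_\infty$ relations, and the $\Phi_d$ satisfy \eqref{eq:functor}. The maps $\mu_1$, $\mu_2$ and $\Phi_1$ are unchanged if the $T_l$ whose indices they do not involve are deleted.
\end{proposition}

\begin{proof}
Let $S_{ij}\subset\widetilde C_{ij}$ be spanned by the generators with $|x|_A\leq t_{ij}(A)$ for every free annulus $A$. Let $N_{ij}\subset S_{ij}$ be spanned by those for which at least one of these inequalities is strict. Both are preserved by the differential, and $\iota$ identifies $C_{ij}$ with $S_{ij}/N_{ij}$.

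Consider a rigid polygon with indices $i_0<\dots<i_d$, inputs $x_r\in S_{i_{r-1}i_r}$, and output $y$. Let $A\subset T_l$ be free for $(i_0,i_d)$ with $t_{i_0i_d}(A)=0$. Then $l$ lies outside $[i_0,i_d]$. So $A$ is free for the whole sequence and $|x_r|_A=0$ for all $r$. By Lemma \ref{lem:annuli}(3), $|y|_A=0$. Hence $y\in S_{i_0i_d}$.

Suppose in addition that some $x_r$ lies in $N_{i_{r-1}i_r}$. Then $|x_r|_A=0$ for some $A\subset T_l$ with $i_{r-1}<l<i_r$. This annulus is free for the whole sequence. Also $|x_s|_A=0$ for $s\neq r$, since $l\notin[i_{s-1},i_s]$. So $|y|_A=0<t_{i_0i_d}(A)$, and $y\in N_{i_0i_d}$.

Thus all the polygon counts restrict to $S$ and descend to $S/N$, where they are $\mu_d$ and $\Phi_d$. The relations now follow from Theorem \ref{thm:polygons}. The last statement follows from parts (1) and (2) of Lemma \ref{lem:annuli}, because $t_{ij}(A)+t_{jk}(A)=t_{ik}(A)$ whenever $A$ is free for $(i,j,k)$.
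\end{proof}

\section{4-manifolds from amalgamated triples}

We now identify $\mu_2$. The following lemma moves a handlebody from two legs of a pair of pants to the third.

Let $G$ be a closed surface, let $D'\subset G$ be a disk missing $z$, and let $V$ be a handlebody with $\partial V=T\cup D'$. Suppose that $\partial N_1=G\#T$ and $\partial N_2=\partial N_3=G$. Truncate the vertex $e_2\cap e_3$ of $\triangle$ to a short edge $e$. The corresponding end of $W(N_1,N_2\cup_{D'}V,N_3\cup_{D'}V)$ contains $(V\times\partial e)\cup(T\times e)$, and we may attach $V\times e$ along this subset. This attaches one 3-handle for each handle of $V$, or one 1-handle for each if the end is regarded as incoming.

\begin{lemma}\label{lem:transfer}
There is a diffeomorphism of graph cobordisms
\[
W(N_1,N_2\cup_{D'}V,N_3\cup_{D'}V)\cup(V\times e)\cong W(N_1\cup_TV,N_2,N_3)
\]
which on each end is the evident identification of the pieces.
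\end{lemma}

\begin{proof}
Let $c=e_2\cup e\cup e_3$. Both sides contain $(G\smallsetminus D')\times\triangle$, which contains the graph, and both contain the three pieces $N_i\times e_i$. What remains of the two sides is, respectively,
\[
Q=(T\times\triangle)\cup(V\times c)\qquad\text{and}\qquad Q'=(D'\times\triangle)\cup(V\times e_1).
\]
These are complementary parts of $\partial(V\times\triangle)$. They are attached to the common piece in the same way along their common boundary.

Sweep out $\triangle$ by an interval's worth of arcs running from $e_1$ to $c$. Over each arc, $Q$ and $Q'$ restrict to
\[
(V\times1)\cup(T\times I)\qquad\text{and}\qquad(V\times0)\cup(D'\times I).
\]
Each of these is $V$ with a collar attached, and $V\times I$ is a product cobordism rel boundary between them. Applying the resulting diffeomorphism over every arc gives $Q\cong Q'$. This map is the identity along the attaching region and on $D'\times e$. On the two copies of $V$ lying in the other ends, it is the identity up to collars.
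\end{proof}

\begin{proposition}\label{prop:pants}
For any three separated splittings with admissible closed amalgam, $\mu_2:\CF(\HD_{12})\otimes\CF(\HD_{23})\to\CF(\HD_{13})$ induces the map of $W(Y_1,Y_2,Y_3)$.
\end{proposition}

\begin{proof}
By definition $\mu_2=\pi\circ m_2\circ(\iota\otimes\iota)$. Here $\theta_{12}$ is the top generator in $T_3$, $\theta_{23}$ is the top generator in $T_1$, and $\theta_{13}$ is the bottom generator in $T_2$. By Theorem \ref{thm:Zemke}, $\mu_2$ is therefore the map of the cobordism obtained from $W(U^1,U^2,U^3)$ by attaching $V_3\times e$ and $V_1\times e$ at the incoming ends and $V_2\times e$ at the outgoing end.

Apply Lemma \ref{lem:transfer} to $V_1$, $V_2$ and $V_3$ in turn. Each $V_i$ is removed from the other two legs and attached to $U_i$ along $T_i$. The result is $W(Y_1,Y_2,Y_3)$, with its ends identified with the $Y_{ij}$ exactly as in the definition of $\HD_{ij}$.
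\end{proof}

We write $y\cdot x$ for the image of $y\otimes x$ under a pair of pants map.

\begin{lemma}\label{lem:cap}
Let $W:Y_1\to Y_2$ be a cobordism with corners. For $y\in\HF(Y_{01})$ and $x\in\HF(Y_{12})$,
\[
y\cdot c(W)=\hF_{(-Y_0\times I)\cup W}(y)\qquad\text{and}\qquad c(Y_1\times I)\cdot x=x,
\]
where the cobordism $(-Y_0\times I)\cup W$ carries the path $z\times I$.
\end{lemma}

\begin{proof}
Glue $W$ to the end $Y_{12}$ of $W(Y_0,Y_1,Y_2)$. The pieces $Y_1\times e_1$, $Y_2\times e_2$ and $F\times\triangle$ become collars on $W$, so the result is $(-Y_0\times I)\cup W$. Its graph is the path $z\times I$ with a short extra edge, which ends on the ball removed in defining $c(W)$. By the composition law and Theorem \ref{thm:Zemke}(3), the ball and this edge may be erased. This proves the first formula.

The same argument, applied to the first input of $W(Y_1,Y_1,Y_2)$ capped by $Y_1\times I$, gives the product cobordism on $Y_{12}$. This proves the second.
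\end{proof}

\section{The main theorems}

For a diagram $\X$ and a cobordism with corners $W$, we abbreviate $(Y(\X)\times I)\cup W$ to $\X\cup W$.

\subsection{The morphism complex}
Consider the bordered amalgam of two diagrams $\HD_1,\HD_2$, and let $x\in\CF(\HD_{12})$ be a cycle. Glue on an arced diagram $\X$ and define
\[
G_\X(x)=\pi\circ f_1(\Theta_\X\otimes x)\circ\iota:\CFD(\X\cup\HD_1)\to\CFD(\X\cup\HD_2).
\]
As in the definition of $\Phi_1$, the map $\iota$ inserts the top generator in $T_2$, and $\pi$ takes the coefficient of the bottom generator in $T_1$. By Lemma \ref{lem:annuli}(4), $P$ commutes with $\iota$ and $\pi$. So Theorem \ref{thm:pairing} gives
\begin{align}\label{eq:G1}
P\circ(\id\boxtimes\Phi_1(x))\simeq G_\X(x)\circ P.
\end{align}
Apply the same reasoning to a diagram $\K$ and the triple obtained by gluing $\X$ to the amalgam. Since $\Theta_{\K\cup\X}=\Theta_\K\otimes\Theta_\X$, we get
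\begin{align}\label{eq:G2}
P\circ(\id\boxtimes G_\X(x))\simeq G_{\K\cup\X}(x)\circ P.
\end{align}
Finally, by Lemma \ref{lem:closing}, $G_\K(x)$ is the map $\mu_2(-,x)$ for the closed amalgam of $Y_0=-Y(\K)$, $Y_1$ and $Y_2$. By Proposition \ref{prop:pants}, on homology we have
\begin{align}\label{eq:G3}
G_\K(x)(y)=y\cdot x.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Propositions \ref{prop:relations} and \ref{prop:pants}, it remains only to show that $\Phi_1$ is a homotopy equivalence, and for this we may assume $n=2$.

Suppose that $\Phi_1(x)$ is null-homotopic. Take $\K$ to be a diagram for $-Y_1$. By \eqref{eq:G1} and \eqref{eq:G3}, $y\cdot x=0$ for every $y\in\HF(Y_{11})$. Taking $y=c(Y_1\times I)$ and using Lemma \ref{lem:cap}, we find that $x=0$ in homology. So $\Phi_1$ is injective on homology. By \eqref{eq:dim} it is bijective.
\end{proof}

\begin{remark}
The equivalence $\Psi:\Mor^\A(Y_1,Y_2)\to\CF(Y_{12})$ of \cite{LOT11} depends on an identification of $\CFA(-Y_1)$ with the dual of $\CFD(Y_1)$. It sends $f$ to $P((\id\boxtimes f)(e'))$, where $e'$ corresponds to the identity morphism. By \eqref{eq:G1} and \eqref{eq:G3}, $\Psi\Phi_1(x)=e\cdot x$ on homology, where $e=P(e')$. The case $Y_2=Y_1$ shows that $e$ is invertible in the finite-dimensional algebra $\HF(Y_{11})$. After changing the identification by the automorphism $\Phi_1(e^{-1})$, the maps $\Psi$ and $\Phi_1$ are homotopy inverse. So Theorem \ref{thm:A} does contain \cite[Theorem 1.1]{Cohen}.
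\end{remark}

\begin{corollary}\label{cor:detect}
A homomorphism $f:\CFD(\HD_1)\to\CFD(\HD_2)$ is null-homotopic if $\id_{\CFA(\K)}\boxtimes f$ vanishes on homology for every $\K$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:A}, $f\simeq\Phi_1(x)$ for some cycle $x$. The proof of that theorem shows that $x=0$ in homology.
\end{proof}

\subsection{Maps of modules}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix diagrams $\HD_1$ and $\HD_2$, and set $\hF_W=\Phi_1(c(W))$. By \eqref{eq:G1}, \eqref{eq:G3} and Lemma \ref{lem:cap},
\begin{align}\label{eq:char}
P\circ(\id_{\CFA(\K)}\boxtimes\hF_W)\simeq\hF_{\K\cup W}\circ P\qquad\text{for every }\K.
\end{align}
By Corollary \ref{cor:detect}, at most one homotopy class has this property. The property does not mention the amalgam, and it depends only on the diffeomorphism type of $W$. The same is therefore true of $\hF_W$.

By the composition law for closed cobordisms, $\hF_{W'}\circ\hF_W$ satisfies \eqref{eq:char} for $W'\circ W$. When the same diagram is used at both ends, the identity satisfies \eqref{eq:char} for $Y\times I$. Uniqueness gives the two functoriality statements. In particular, product cobordisms give canonical equivalences between the modules of any two diagrams for $Y$, and $\hF_W$ commutes with these.
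\end{proof}

\begin{proposition}\label{prop:glue}
For every arced diagram $\X$, we have $P\circ(\id_{\CFDA(\X)}\boxtimes\hF_W)\simeq\hF_{\X\cup W}\circ P$.
\end{proposition}

\begin{proof}
Let $x$ represent $c(W)$. By \eqref{eq:G2}, by \eqref{eq:G3} applied to $\K\cup\X$, and by Lemma \ref{lem:cap}, the map $G_\X(x)$ satisfies \eqref{eq:char} for the cobordism $\X\cup W$. So $G_\X(x)\simeq\hF_{\X\cup W}$. Now apply \eqref{eq:G1}.
\end{proof}

\subsection{Maps of bimodules}
In this subsection, diagrams of 1-morphisms are nice. We identify the bimodule of a union with the box tensor product as in Theorem \ref{thm:nice}, and equalities of maps are equalities of homotopy classes.

Let $W$ be an arced cobordism with corners between manifolds with diagrams $\HD$ and $\HD'$. Define
\[
\FDD_W=p_*\hF_{W_\dr}:\CFDD(\HD)\to\CFDD(\HD').
\]
Since $p_*$ is a dg-functor, these maps are invariants of $W$, respect composition, and send products to identities.

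\begin{proposition}\label{prop:DD}
For nice diagrams $\X_0$ and $\X_1$ glued on the left and right, respectively,
\[
\FDD_{\X_0\cup W}=\id_{\CFDA(\X_0)}\boxtimes\FDD_W,\qquad\FDD_{W\cup\X_1}=\FDD_W\boxtimes\id_{\CFAD(\X_1)}.
\]
\end{proposition}

\begin{proof}
We first glue on both sides at once. Cut $\X_0$ and $\X_1$ along their arcs. Glue the two $z$-sides to each other and the two $w$-sides to each other. This gives an arced diagram $\X$, with arc $z$, which has a second distinguished arc $w$ joining its two boundary circles. Its periodic domains miss $w$, so it is admissible. Up to collars,
\[
\X\cup\HD_\dr=(\X_0\cup\HD\cup\X_1)_\dr,\qquad\X\cup W_\dr=(\X_0\cup W\cup\X_1)_\dr.
\]
We apply $p_*$, on the outer boundary, to the square of Proposition \ref{prop:glue} for $\X$ and $W_\dr$.

A domain covering $w$ contributes an algebra element that crosses $w$, so $p_*$ kills its contribution. The remaining domains are unions of bigons and rectangles. By the nice diagram rules, $p_*\CFDA(\X)$ is the external tensor product of $\CFDA(\X_0)$ and $\CFAD(\X_1)$, on which the inner algebra acts through $p$. Hence $p_*(\id\boxtimes\hF_{W_\dr})=\id\boxtimes\FDD_W\boxtimes\id$.

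We claim that $p_*P$ is the identification of generators. Consider a matched pair of curves counted by $P$ whose domains $B_1,B_2$ miss $w$. Let $S_1,S_2$ be the sources and $g_1,g_2$ their degrees over the strip. Suppose there are $m$ matched Reeb chords, and $m'$ chords on the outer boundary. The index is \cite[Chapters 5 and 9]{LOT18}
\[
\sum_{i=1,2}\bigl(g_i-\chi(S_i)+2e(B_i)\bigr)+m+m'.
\]
Each $S_i$ has at most $g_i$ components, so $\chi(S_i)\leq g_i$. Each $B_i$ is a nonnegative sum of bigons and rectangles, so its Euler measure $e(B_i)$ is nonnegative. Index zero therefore forces $m=m'=0$.

Both domains are then provincial, and the index of $B_i$ is $e(B_i)+n_{\bm x}(B_i)+n_{\bm y}(B_i)$, where $\bm x$ and $\bm y$ are its endpoints. This number is nonnegative. If it vanishes then $B_i$ has no corners, so it is a nonnegative periodic domain, and it is zero by admissibility. The same computation with a single source applies to curves in the glued diagram. This proves the claim, and so
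\begin{align}\label{eq:twosided}
\FDD_{\X_0\cup W\cup\X_1}=\id\boxtimes\FDD_W\boxtimes\id.
\end{align}

Now let $\I$ denote a nice diagram for the appropriate identity cobordism. Applying \eqref{eq:twosided} twice gives
\[
\id_\I\boxtimes\FDD_{\X_0\cup W}\boxtimes\id_\I=\FDD_{\I\cup\X_0\cup W\cup\I}=\id_\I\boxtimes(\id_{\X_0}\boxtimes\FDD_W)\boxtimes\id_\I.
\]
Tensoring with the bimodule of $\I$ is an equivalence of homotopy categories, so the outer factors cancel. The second formula is proved in the same way.
\end{proof}

Since $\CFDD(\I)$ is invertible, there is a unique homotopy class $\FDA_W:\CFDA(\HD)\to\CFDA(\HD')$ with
\[
\FDA_W\boxtimes\id_{\CFDD(\I)}=\FDD_{W\cup\I}.
\]
These maps are again invariants, respect composition, and send products to identities.

\begin{proposition}\label{prop:DA}
For nice $\X$, we have $\FDA_{\X\cup W}=\id\boxtimes\FDA_W$ and $\FDA_{W\cup\X}=\FDA_W\boxtimes\id$.
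\end{proposition}

\begin{proof}
The first formula follows from Proposition \ref{prop:DD} after tensoring with $\CFDD(\I)$. For the second, it suffices to show that
\begin{align}\label{eq:DAright}
\FDA_W\boxtimes\id_{\CFDD(\X')}=\FDD_{W\cup\X'}
\end{align}
for every nice $\X'$, since we may then take $\X'=\X\cup\I$.

Equation \eqref{eq:DAright} holds for $\I$ by definition. By Proposition \ref{prop:DD} it therefore holds for $\I\cup\X'$. Let $\varphi:\CFDD(\X')\to\CFDD(\I\cup\X')$ be the equivalence induced by a product cobordism. The map $\id\boxtimes\varphi$ intertwines the left-hand sides of \eqref{eq:DAright} for $\X'$ and $\I\cup\X'$, by the interchange law for $\boxtimes$ \cite[Section 2.3]{LOT15}. By Proposition \ref{prop:DD}, $\id\boxtimes\varphi$ is itself the map of a product cobordism, so it also intertwines the right-hand sides. Hence \eqref{eq:DAright} holds for $\X'$.
\end{proof}

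\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose a nice diagram $\HD_Y$ for each arced cobordism $Y$. Send $Y$ to $\CFDA(\HD_Y)$ and $W$ to $\FDA_W$. We have seen that this respects vertical composition. Let
\[
\kappa:\CFDA(\HD_Y)\boxtimes\CFDA(\HD_{Y'})=\CFDA(\HD_Y\cup\HD_{Y'})\to\CFDA(\HD_{Y\cup Y'})
\]
be the equivalence induced by the product cobordism.

The horizontal composite $W\cup W'$ is the vertical composite of two cobordisms, in each of which one factor is a product. So Proposition \ref{prop:DA} gives
\[
\kappa\circ(\FDA_W\boxtimes\FDA_{W'})=\FDA_{W\cup W'}\circ\kappa.
\]
By the same proposition, $\kappa\circ(\kappa\boxtimes\id)$ and $\kappa\circ(\id\boxtimes\kappa)$ are both the map of the product cobordism from $\HD_Y\cup\HD_{Y'}\cup\HD_{Y''}$ to $\HD_{Y\cup Y'\cup Y''}$. This is the associativity axiom.

For the unit axioms, let $E=\CFDA(\I)$. For $M=\CFDA(\HD_Y)$, let $\lambda_M:E\boxtimes M\to M$ and $\rho_M:M\boxtimes E\to M$ be the maps induced by absorbing a collar, and let $\nu=\lambda_E=\rho_E$. As $E$ is equivalent to the identity bimodule, there is a unique equivalence $\varepsilon$ from $E$ to the identity bimodule with $\id_E\boxtimes\varepsilon=\nu$. Proposition \ref{prop:DA} gives
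\[
\id_E\boxtimes\lambda_M=\nu\boxtimes\id_M,\qquad\rho_M\boxtimes\id_E=\id_M\boxtimes\nu.
\]
Cancelling $E$ in the first equation gives $\lambda_M=\varepsilon\boxtimes\id_M$. In particular $\nu=\varepsilon\boxtimes\id_E$, and then the second equation gives $\rho_M=\id_M\boxtimes\varepsilon$. These are the unit axioms.

If the right-hand matched circle is empty, then $p$ is the identity and $\I$ may be taken to be an annulus, so $\FDA_W$ is the map of Theorem \ref{thm:B}. If both matched circles are empty, then \eqref{eq:char} with $\K$ a disk shows that it is the Ozsv\'ath--Szab\'o map.
\end{proof}

\section{Applications}\label{sec:apps}

\begin{corollary}
Up to $A_\infty$ quasi-isomorphism, the polygon counts $\{\mu_d\}$ depend only on the bordered manifolds $Y_1,\dots,Y_n$, and they can be computed combinatorially.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:A} we may replace them by the directed dg-category on $\CFD(Y_1),\dots,\CFD(Y_n)$. Its quasi-isomorphism type depends only on the homotopy types of these objects. Those are invariants of the $Y_i$, and are computed by nice diagrams \cite[Chapters 6 and 8]{LOT18}.
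\end{proof}

Next we extend the composition theorem to bimodules. Let $Y_i:\Z\to\Z_i$ be arced cobordisms, let $M_i=\CFDA(Y_i)$, and let $Y_{ij}=-Y_i\cup_{F(\Z)}Y_j$. The complex $\Mor^{\A(\Z)}(M_i,M_j)$ is a bimodule over $\A(\Z_i)$ and $\A(\Z_j)$. By repositioning its corners, we may view $Y_i\times I$ as a cobordism $E_i$ from $Y_i\cup(-Y_i)$ to the identity of $\Z$. The pair of pants with corners is
\[
W=(-Y_1\times I)\cup E_2\cup(Y_3\times I):Y_{12}\cup_{F(\Z_2)}Y_{23}\to Y_{13}.
\]
Equivalences between morphism bimodules and the bimodules of the glued manifolds appear in \cite{LOT11}. The new point below is their compatibility with composition.

\begin{corollary}
There are quasi-isomorphisms of bimodules $\Mor^{\A(\Z)}(M_i,M_j)\simeq\CFDA(Y_{ij})$ under which composition corresponds to $\FDA_W$.
\end{corollary}

\begin{proof}
We may also view $Y_i\times I$ as a cobordism from the identity of $\Z_i$ to $(-Y_i)\cup Y_i$. This cobordism and $E_i$ satisfy the zigzag identities. The usual diffeomorphisms proving this only reparametrize collars and the interval factor, so they preserve the tubes. Thus $-Y_i$ is right adjoint to $Y_i$ in $\mathbf{Cob}$.

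By Theorem \ref{thm:C}, the functor $\CFDA(-Y_i)\boxtimes-$ is right adjoint to $M_i\boxtimes-$ on derived categories of bimodules, with counit induced by $\FDA_{E_i}$. The functor $\Mor^{\A(\Z)}(M_i,-)$ is also right adjoint to it, with counit given by evaluation. Uniqueness of adjoints gives the quasi-isomorphisms. Composition is adjoint to evaluating twice, so it corresponds to $\id\boxtimes\FDA_{E_2}\boxtimes\id$. By Theorem \ref{thm:C}, this is $\FDA_W$.
\end{proof}

Finally, Corollary \ref{cor:detect} lets us transfer identities between closed cobordism maps to the bordered setting. Call a cobordism with corners $W:Y_1\to Y_2$ a \emph{ribbon homology cobordism} if $H_*(W,Y_1;\F)=0$ and $W$ is built from $Y_1\times I$ by attaching only 1- and 2-handles. In the arced case the handles must miss the tube.

\begin{corollary}
Let $W:Y_1\to Y_2$ be a ribbon homology cobordism of bordered manifolds or of arced cobordisms, and let $\overline W$ be its reverse. Then $\overline W\circ W$ induces the identity. In particular $\CFD(Y_1)$, respectively $\CFDA(Y_1)$, is a homotopy retract of $\CFD(Y_2)$, respectively $\CFDA(Y_2)$.
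\end{corollary}

\begin{proof}
Daemi--Lidman--Vela-Vick--Wong \cite{DLVW} proved that the double of a ribbon $\mathbb{Z}/2$-homology cobordism between closed 3-manifolds induces the identity on $\HF$. In the bordered case, $\K\cup W$ is such a cobordism for every $\K$. So the identity satisfies \eqref{eq:char} for $\overline W\circ W$, and Theorem \ref{thm:B} applies. The arced case follows by applying the bordered case to $(W\cup\I)_\dr$.
\end{proof}

\end{document}
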